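\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rmk}{Remark}
\newtheorem{Exm}{Example}

\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\eps}{\varepsilon}

\title{Skolem's Problem for Bounded Sums and Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skolem asked whether the functions built from $1$ and $x$ by addition, multiplication and exponentiation are well ordered by eventual domination, and what their order type is. We study these questions when the operations include the bounded sum $\sum_{i\le x}f(i)$, the bounded product $\prod_{i\le x}f(i)$, the factorial and the binomial coefficient. With all these operations, the functions are still well ordered, and their order type is $\eps_0$ or $\eps_1$. We determine the order type exactly for two subclasses. Addition, multiplication, bounded sums and bounded products give $\omega^{\omega^{\omega^2}}$. Addition, multiplication, exponentiation, factorials and binomial coefficients give $\eps_0$. The latter result settles a problem of Alsulami and Jackson for every signature that contains addition.
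\end{abstract}

\section{Introduction}

\noindent{\bf Background and Motivation}~
Let $\mathrm{Sk}$ be the least class of functions on the positive integers that contains $1$ and $x$ and is closed under $f+g$, $fg$ and $f^g$. Put $f<g$ if $f(n)<g(n)$ for all large $n$. In 1956, Skolem~\cite{Sk} found a subset of $\mathrm{Sk}$ of order type $\eps_0$ and conjectured that $\mathrm{Sk}$ itself is a well-order of this type. Ehrenfeucht~\cite{Eh} derived the well-ordering from Kruskal's theorem, and Levitz~\cite{Le} bounded the order type by the first critical epsilon number. Van den Dries and Levitz~\cite{DL} showed that the part below $2^{2^x}$ has type $\omega^{\omega^\omega}$. Berarducci and Mamino~\cite{BM} bounded longer initial segments, and Weiermann~\cite{We} has recently obtained finite-tower bounds. We claim no novelty for $\mathrm{Sk}$ itself.

Much less is known about the other standard operations of arithmetic. Alsulami and Jackson~\cite{AJ} added factorials and binomial coefficients and proved that the resulting class is well ordered. They showed that the two small signatures $\{+,!\}$ and $\{+,\exp_2\}$ give order type $\eps_0$, and they asked for the order types of the remaining signatures, up to the full one~\cite[Problem~3.14]{AJ}. The factorial is the simplest bounded product, and bounded sums and products are the operations from which Kalm\'ar's elementary functions are built. This leads to a broader question: what becomes of Skolem's problem when arbitrary bounded sums and products are allowed? We have found no earlier treatment of it.

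\smallskip
\noindent{\bf Analysis of Choices}~
We omit subtraction, since with it the sequence $x,x-1,x-2,\ldots$ descends. We also require that the summand or factor depend only on the running index. If it may depend on the upper limit as well, the order is no longer linear (Remark~\ref{rmk:param}).

Even so, there are two difficulties that do not arise for $\mathrm{Sk}$. First, a function such as $\sum_{i\le x}\prod_{j\le i}(j!+1)$ is not given by an exponential-logarithmic term, so the usual proof of linearity does not apply. Second, bounded products do not respect eventual domination. The value of $f$ at a small argument changes the leading constant of $\prod_{i\le x}f(i)$, and further products move this constant into an exponent. The irrational exponents that arise in this way account for the $\omega^2$ in our first ordinal.

\smallskip
\noindent{\bf Contributions}~
We consider three classes generated from $1$ and $x$, and prove the following.
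\begin{itemize}
\item The class $\cS$, closed under addition, multiplication, bounded sums and bounded products, has order type exactly $\omega^{\omega^{\omega^2}}$ (Theorem~\ref{thm:S}).
\item The class $\cE$, closed under addition, multiplication, exponentiation, factorials and binomial coefficients, has order type exactly $\eps_0$. This answers Problem~3.14 of~\cite{AJ} for all signatures containing addition, and bounds the answer by $\eps_0$ for all others (Theorem~\ref{thm:E}).
\item The class $\cT$, closed under all of these operations, is well ordered, and its order type is $\eps_0$ or $\eps_1$ (Theorem~\ref{thm:T}). We have not been able to decide which.
\end{itemize}

Several ingredients have antecedents. The monotonicity argument in Proposition~\ref{pro:field} follows Boshernitzan's work on ordered fields of sequences~\cite{Bo}, and the use of Kruskal's theorem follows~\cite{Eh}. Estimating sets of finite sums one growth class at a time, and proving that limits of ratios form discrete sets, are methods of~\cite{DL,BM}. The plan of first bounding the growth rates of logarithms also appears in~\cite{We}. None of the order-type bounds of those papers is assumed below.

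\section{Functions with Bounded Sums and Products}

Let $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For real sequences we write
\[
\Sigma f(n)=\sum_{i=1}^n f(i),\qquad \Pi f(n)=\prod_{i=1}^n f(i),\qquad \sigma f(n)=f(n-1),\qquad \Delta f=f-\sigma f .
\]
Inequalities hold for all large arguments, unless they are called \emph{pointwise}. Order types, denoted by $\ot$, are those of sets of germs at infinity. We write $f\preceq g$ for $f=O(g)$, $f\prec g$ for $f=o(g)$, and $f\asymp g$ for $f\preceq g\preceq f$. The equivalence classes of $\asymp$ are called \emph{growth classes}.

\begin{Def}
The \emph{closed-form operations} are $fg$, $f^g$, $f!$ and $C(f,g)=\binom{f+g}{g}$. We write $\Phi(f,g)$ for any one of them, ignoring $g$ in the case of the factorial. Starting from the functions $1$ and $x$ on $\N$, let
\begin{itemize}
\item $\cS$ be the closure under addition, multiplication, $\Sigma$ and $\Pi$;
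\item $\cE$ be the closure under addition and the closed-form operations;
\item $\cT$ be the closure under addition, the closed-form operations, $\Sigma$ and $\Pi$.
\end{itemize}
An \emph{atom} of one of these classes is a member that is not the sum of two members.
\end{Def}

\begin{Exm}\label{exm:wallis}
The class $\cS$ contains $x=\Sigma1$, $2^x=\Pi2$ and $x!=\Pi x$. It also contains $W_1=(\Pi(2x+1))^2$ and $W_2=4x\,(\Pi(2x))^2$. By Stirling's formula, $W_2/W_1=\pi+O(1/x)$.
\end{Exm}

We use the following theorem of van den Dries and Speissegger~\cite{DS}. There is a polynomially bounded o-minimal expansion $\R_{\mathcal G}$ of the real field, with field of exponents $\mathbb Q$, that defines the restricted analytic functions and the remainder in Stirling's formula for $\log\Gamma$ on $(1,\infty)$. Its expansion $\mathcal R=(\R_{\mathcal G},\exp)$ is o-minimal and defines $\Gamma$ on $(0,\infty)$. Definability allows real parameters.

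\begin{Pro}\label{pro:field}
There is an ordered field $K$ of germs of real sequences that contains $x$, is an elementary extension of $\mathcal R$ under the pointwise operations, and is closed under $\sigma$ and $\Sigma$. In particular, the germs of $\cT$ lie in $K$ and are linearly ordered.
\end{Pro}
\begin{proof}
Call a set $T$ of sequences \emph{tame} if, for every tuple $\bar t$ from $T$ and every definable set $D$, the truth value of $\bar t(n)\in D$ is eventually constant. In this case the germs $F(\bar t)$ with $F$ definable form an elementary extension $K(T)$ of $\mathcal R$, because $\mathcal R$ has definable Skolem functions. If $\sigma T\subseteq K(T)$, then $K(T)$ is closed under $\sigma$. The set $\{x\}$ is tame and has this property. By Zorn's lemma, it extends to a maximal tame set $T$ with $\sigma T\subseteq K(T)$. Put $K=K(T)$.

Suppose that $\Delta y\in K$. For every $k\in K$, the germ $\Delta(y-k)$ lies in $K$ and so has a sign. Hence $y-k$ is eventually strictly monotone or constant, and its sign is eventually constant. By cell decomposition, $T\cup\{y\}$ is tame. Also $\sigma y=y-\Delta y$, so $y\in T$ by maximality. Thus $K$ is closed under $\Sigma$. Finally, $\Pi f=\exp\Sigma\log f$.
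\end{proof}

Every $y\in K$ is eventually monotone. Consequently, $y$ has a limit in $[-\infty,\infty]$, and
\begin{equation}\label{eq:sum}
\Sigma y\preceq x(|y|+1).
\end{equation}
Call a positive $y\in K$ \emph{fast} if $\lim\sigma y/y<1$. This depends only on the growth class of $y$, and it implies $\Sigma y\asymp y$. If instead $1\preceq y\preceq x^k$, then $|y|/x^{k+1}$ is eventually decreasing, and so $\Sigma y\asymp xy$.

\begin{Pro}\label{pro:basic}
The following statements are true.
\begin{enumerate}
\item For each $M$, only finitely many $f\in\cT$ have $f(3)\le M$. In each of $\cS,\cE,\cT$, every member is a finite sum of atoms.
\item Every infinite sequence in $\cT$ has a pointwise nondecreasing subsequence. Hence $\cT$ is well ordered.
\item Every member of $\cT$ is a polynomial or is fast.
\item For every positive $u\in K$ and every $M$, only finitely many $f\in\cT$ satisfy $\Pi f\asymp u$ and $\Pi f\le Mu$.
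\end{enumerate}
\end{Pro}
\begin{proof}
By induction, every member of $\cT$ is nondecreasing, and is either constant or pointwise at least $x$. We represent functions by shortest terms. These contain no subterm with the meaning $1\cdot g$, $g^1$, $1^g$, $\Pi1$, $1!$ or $2!$. In such a term, each operation has a larger value at $3$ than its arguments. This bounds the depth of the term by $f(3)$ and proves the first part.

In a shortest term, each subterm is also at most the whole term at every $n\ge2$. Label each node by its symbol and its value at $1$, and compare labels by equality of symbols and the order of values. By Kruskal's theorem~\cite{Kr}, we may pass to a subsequence in which each term embeds in the next. If a node is mapped to another node, then the first is pointwise at most the second. At $n=1$ this follows from the labels. At $n\ge2$ it follows by induction from monotonicity of the operations, using the labels for the term $i=1$ of a $\Sigma$ or $\Pi$. So the sequence is nondecreasing at every $n\ge2$, and a further subsequence is nondecreasing at $1$ too.

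The third part is an induction on terms. Sums, products and $\Sigma$ preserve the dichotomy, and $\Pi f$ is fast for $f\neq1$. For a constant $c$, both $f^c$ and $C(f,c)$ are polynomials in $f$. A nonconstant member is eventually strictly increasing, so in the remaining nonconstant cases $h=\Phi(f,g)$ satisfies $h\ge2\sigma h$.

If the fourth part failed, there would be distinct $f_1\le f_2\le\cdots$, pointwise, satisfying its conditions. Then $\Pi f_j/\Pi f_1\ge f_j(3)/f_1(3)$, which is unbounded in $j$ by the first part. This contradicts $\Pi f_j\le Mu\asymp\Pi f_1$.
\end{proof}

A shortest term for an atom other than $1$ and $x$ has one of four forms: $\Sigma h$ for an atom $h$; a product of two nonconstant atoms; another closed-form operation on arguments different from $1$; or $\Pi f$ with $f\ne1$. In the last two cases, the arguments are $\prec$ the atom. Note also that a well-ordered set of integer-valued polynomials of degree less than $d$ has type at most $\omega^d$, because it embeds in $\mathbb Z^d$ with the lexicographic order.

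We need three standard facts. For a set $P$, let $\langle P\rangle$ be the set of its finite sums, including $0$.
\begin{itemize}
\item[(F1)] A union of two well-ordered subsets of a linear order has type at most the natural sum of their types. A linearly ordered monotone image of a subset of their Cartesian product has type at most the natural product $\otimes$ of their types~\cite{Ca,JP}. The ordinals $\omega^{\omega^\gamma}$, which we call \emph{principal}, are closed under natural sums and products.
\item[(F2)] If $P$ is a well-ordered set of positive elements of an ordered abelian group, then $\langle P\rangle$ is well ordered, and each element has only finitely many representations as a sum of elements of $P$~\cite{Ne}.
\item[(F3)] If a well-partial-order has maximal order type $\alpha$, then its finite words under Higman's embedding have maximal order type at most $\omega^{\omega^{\alpha+1}}$~\cite{Sc}.
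\end{itemize}

\begin{Lem}\label{lem:sums}
Let $P$ be as in \emph{(F2)}, and let $P_\xi$, $\xi<\beta$, be its archimedean classes in increasing order. Put $p_\xi=\min P_\xi$ and $X_\xi=\langle\bigcup_{\zeta<\xi}P_\zeta\rangle$. Let $\delta$ be principal.
\begin{enumerate}
\item $\ot\langle P\rangle\ge\omega^\beta$.
\item If $\{p\in P_\xi:p\le Mp_\xi\}$ has type less than $\delta$ for all $\xi$ and $M$, then $\ot\langle P\rangle\le\delta^\beta$.
\item Suppose that $\ot X_\xi<\delta'$ implies $\ot P_\xi<\delta'$, for all $\xi$ and all principal $\delta'\ge\delta$. Then $\ot\langle P\rangle\le\delta^{\omega^\beta}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The sums of the $p_\xi$ have type $\omega^\beta$. For the upper bounds we use induction on $\xi$. The $X_\xi$ are initial segments of $\langle P\rangle$, so limit stages are immediate. We have $X_{\xi+1}=X_\xi+\langle P_\xi\rangle$, and an element below $Mp_\xi$ has at most $M$ summands from $P_\xi$. In the second part this gives $\ot\langle P_\xi\rangle\le\delta$, hence $\ot X_{\xi+1}\le\delta^\xi\otimes\delta=\delta^{\xi+1}$. In the third part, take $\delta'=\delta^{\omega^{\xi+1}}$, which is principal. By (F1), every proper initial segment of $X_{\xi+1}$ has type less than $\delta'$.
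\end{proof}

\begin{Rmk}\label{rmk:param}
Linearity fails if factors may depend on the upper limit. Let $F(n)=\prod_{i\le n}(4^i+2^n)^2$ and $G(n)=\prod_{i\le n}(16^i+4^n)$. Then $F(n)/G(n)=\prod_{i\le n}\bigl(1+2/(2^{2i-n}+2^{n-2i})\bigr)$. This tends to $5.938\ldots$ along the even integers and to $5.919\ldots$ along the odd integers. So $100F$ and $593G$ are incomparable.
\end{Rmk}

\section{The Order Type without Exponentiation}

In this section, atoms are atoms of $\cS$. By Lemma~\ref{lem:sums}, we must bound the atoms within one growth class and then count the growth classes.

\subsection{Atoms and Discreteness}

\begin{Def}
A \emph{family} is a set of functions $h_{\mathbf n}$, $\mathbf n\in\N_0^r$, such that for each fixed $t$ the value $h_{\mathbf n}(t)$ is a polynomial in $\mathbf n$ with nonnegative coefficients.

A set $X\subseteq K$ is \emph{discrete at scale} $u>0$ if, for every $a\in K$, the set of real numbers $\{\lim(y-a)/u: y\in X,\ y-a\preceq u\}$ has finitely many elements below each bound.
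\end{Def}

\begin{Lem}\label{lem:fam}
The atoms $h$ with $h\asymp u$ and $h\le Mu$ lie in finitely many families. In particular, their order type is less than $\omega^\omega$.
\end{Lem}
\begin{proof}
Products of two families form a family. So do the functions $\Sigma^n b$ with $n\in\N_0$ and $b$ in a family, because
\begin{equation}\label{eq:iter}
\Sigma^nb(t)=\sum_{k=0}^{t-1}\frac{n(n+1)\cdots(n+k-1)}{k!}\,b(t-k).
\end{equation}
We use induction on the growth class. A polynomial atom is built from $1$ by $\Sigma$ and by products of nonconstant atoms, so there are finitely many of each degree. Any other atom is $\Sigma^nb$, where $b\asymp u$, $b\le Mu$, and $b$ is either $\Pi g$ or a product of two nonconstant atoms. Proposition~\ref{pro:basic} leaves finitely many choices for $\Pi g$. Since the growth classes are well ordered, only finitely many pairs of them have a given product. Each class has a least member, so each factor of $b$ is bounded within its class, and the induction hypothesis applies. The last assertion follows from (F1).
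\end{proof}

\begin{Lem}\label{lem:disc}
The class $\cS$ is discrete at every scale. The set $\log\cS$ is discrete at every scale $u\preceq1$, and at the scales $x^\alpha$ for real $\alpha>0$ and $x^k\log x$ for $k\in\N_0$.
\end{Lem}
\begin{proof}
We first observe that if a well-ordered set $P$ of positive elements of $K$ is discrete at scale $u$, then so is $\langle P\rangle$. Fix a coset of the convex subgroup $U=\{y:y\preceq u\}$. By (F2) in $K/U$, the summands outside $U$ of a sum in this coset follow one of finitely many patterns of cosets. Each of them contributes to the limit a number from a discrete set that is bounded below. The summands inside $U$ contribute a finite sum from a discrete subset of $[0,\infty)$. This proves the observation.

For $\cS$, it therefore suffices to treat atoms. Suppose that atoms $h_j$ give a bounded, strictly increasing sequence of limits $c_j$. For $j\ge2$ they lie in one growth class and are bounded within it. By Lemma~\ref{lem:fam}, we may assume that they lie in one family. Call a real sequence \emph{doubling} if $0\le d_j-d_i\le d_k-d_j$ whenever $i<j<k$. Every sequence in $\N_0$ has a doubling subsequence, and sums and products of nonnegative doubling sequences are doubling. So we may assume that $(h_j(t))_j$ is doubling for every $t$. Then $(c_j)$ is doubling. A bounded doubling sequence is constant, which is a contradiction.

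Discreteness of $\log\cS$ at a scale $u\preceq1$ follows from discreteness of $\cS$ at the scales $uf$, $f\in\cS$. For the other scales, note that by induction on terms every member of $\cS$ is $\asymp$ a product of factors $x$ and $\Pi g$. Thus
\begin{equation}\label{eq:P}
\log\cS=\langle P\rangle\ \text{ modulo bounded germs, where }\ P=\{\log x\}\cup\{\Sigma\log g: g\in\cS,\ g\ne1\}.
\end{equation}
For $u\to\infty$ and $y\in K$, the Stolz--Ces\`aro theorem gives $\lim\Sigma y/u=\lim y/\Delta u$. So if $\log\cS$ is discrete at scale $\Delta u$, then $P$ is discrete at scale $u$, and hence so is $\log\cS$. Applying $\Delta$ repeatedly to a listed scale gives listed scales, up to $\asymp$, until it reaches a scale $\preceq1$.
\end{proof}

\subsection{Asymptotic Expansions}

Call a set of reals \emph{left-finite} if only finitely many of its elements exceed any given real. The additive monoid generated by a left-finite set of nonpositive reals is left-finite. An \emph{expansion} of $y\in K$ is a formal expression $q(x)\log x+\sum_\alpha c_\alpha x^\alpha$, with $q$ a real polynomial and left-finite support, whose truncations approximate $y$ to within $O(x^{-N})$ for every $N$. Its \emph{exponents} are the $\alpha$ with $c_\alpha\ne0$. It is \emph{pure} if $q=0$.

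\begin{Lem}\label{lem:exp}
For every $f\in\cS$, the germ $\log f$ has an expansion. As $f$ ranges over one growth class, the exponents of all these expansions together form a left-finite set.
\end{Lem}
\begin{proof}
If $y\le0$ has an expansion, then $e^y$ has a pure expansion. Indeed, either $y=c\log x+O(1)$, or $e^y=O(x^{-N})$ for all $N$, in which case the expansion is zero. We now use induction on terms. Products are immediate, and for $g\le f$ we use $\log(f+g)=\log f+\log(1+g/f)$. By the Euler--Maclaurin formula, $\Sigma\log f$ has an expansion, and
\begin{equation}\label{eq:EM}
\text{each exponent of $\Sigma\log f$ is an integer or has the form $\alpha+1-k$,}
\end{equation}
where $\alpha$ is an exponent of $\log f$ and $k\in\N_0$.

For $\Sigma f$, we may assume that $f$ is fast. Then $\rho=\sigma f/f$ has a pure expansion and a limit less than $1$, and $y=\Sigma f/f$ is bounded and satisfies $y=1+\rho\,\sigma y$. This equation has a formal solution with exponents in the monoid generated by $-1$ and the exponents of $\rho$. The error $z$ of a sufficiently long truncation is bounded and satisfies $z=\rho\,\sigma z+O(x^{-N})$, so $z=O(x^{-N})$. Hence $\log\Sigma f=\log f+\log y$ has an expansion.

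We prove the second assertion by induction on the growth class. Polynomials give only integer exponents, so fix a fast $f_0$ in the class. Consider first the atoms $b\asymp f_0$ that are products of two atoms or have the form $\Pi g$. In the first case, the factors come from finitely many pairs of smaller classes. In the second case, $g=b/\sigma b$ lies in one smaller class. By the induction hypothesis and~\eqref{eq:EM}, the exponents of all these $\log b$ form a left-finite set.

Let $H$ be the monoid generated by $-1$, the exponents of $\rho_0=\sigma f_0/f_0$, and the negative exponents of $\log f_0$ and of these $\log b$. For $f\asymp f_0$ we have $\sigma f/f=\rho_0\exp(-\Delta\log(f/f_0))$. By the preceding paragraph and induction on $n$, the negative exponents of every $\log\Sigma^nb$ lie in $H$. The positive exponents are those of $\log f_0$. This covers all atoms of the class.

An arbitrary $f\asymp f_0$ is a sum of atoms $h\preceq f_0$. Only atoms with $h\asymp x^{c}f_0$ for some $c\le0$ affect the expansion. The possible $c$ form a left-finite set, by Lemma~\ref{lem:disc} at scale $\log x$. For each such $c$, the exponents of the quotients $h/f_0$ lie in a left-finite subset of $(-\infty,c]$. So the exponents of all $f/f_0$ form a left-finite set, and the same holds for their logarithms.
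\end{proof}

\begin{Lem}\label{lem:block}
Let $j\in\N_0$. The members of $\log\cS$ in one coset of $\{y:y\preceq x^j\}$ have, in total, finitely many exponents greater than $j-1$.
\end{Lem}
\begin{proof}
The case $j=0$ is Lemma~\ref{lem:exp}. For $j\ge1$, bounded germs are irrelevant, so we may use~\eqref{eq:P}. By (F2), all summands from $P$ that occur lie in finitely many cosets, counting the zero coset. If $\Sigma\log g$ ranges over one coset, then $\log g$ ranges over one coset of $\{y:y\preceq x^{j-1}\}$. The induction hypothesis and~\eqref{eq:EM} finish the proof.
\end{proof}

\subsection{Counting the Growth Classes}

\begin{Thm}\label{thm:S}
The growth classes of $\cS$ have order type $\omega^{\omega^2}$, and $\cS$ has order type $\omega^{\omega^{\omega^2}}$.
\end{Thm}
\begin{proof}
Let $\beta_k$ be the order type of the growth classes of those $f\in\cS$ with $\log f\preceq x^k$. By Lemma~\ref{lem:exp}, the order type of all growth classes is $\beta=\sup_k\beta_k$.

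\smallskip\noindent{\bf Upper bound.}
Fix $j\ge1$ and a coset of $\{y:y\preceq x^j\}$. By Lemma~\ref{lem:block}, the members of $\log\cS$ in this coset are determined modulo $O(x^{j-1})$ by finitely many coefficients, say $r$ of them. These are the coefficients of certain $x^\alpha$ with $j-1<\alpha\le j$, and that of $x^{j-1}\log x$. The order is lexicographic. By Lemma~\ref{lem:disc}, each coefficient ranges over a set of type at most $\omega$ once the earlier ones are fixed. So the coset has type at most $\omega^r<\omega^\omega$ modulo $O(x^{j-1})$. Taking $j=k,\ldots,1$ gives $\beta_k\le(\omega^\omega)^k$, and hence $\beta\le\omega^{\omega^2}$.

\smallskip\noindent{\bf Lower bound.}
With $W_1,W_2$ as in Example~\ref{exm:wallis}, put $u_n=\Pi(xW_1+nW_2)\in\cS$ for $n\in\N_0$. Then
\[
u_n/u_0=\Pi\bigl(1+n\pi/x+O(x^{-2})\bigr)\asymp x^{n\pi}.
\]
Fix $N$. Put $w=x^{4N}u_0$ and $v_n=x^{4N-\lceil n\pi\rceil}u_n$ for $1\le n\le N$. Then $v_n/w\asymp x^{-\alpha_n}$, where the numbers $\alpha_n=\lceil n\pi\rceil-n\pi$ are distinct and lie in $(0,1)$. The functions
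\[
g=w+k_1v_1+\cdots+k_Nv_N\qquad(k_1,\ldots,k_N\in\N_0)
\]
have order type $\omega^N$. If $g<g'$ are two of them, then $\log(g'/g)\asymp x^{-\alpha_n}$ for some $n$, so $\Pi g\prec\Pi g'$. Moreover, $\log\Pi g\asymp x^3\log x$. Thus $\beta_4\ge\omega^N$ for every $N$, that is, $\beta_4\ge\omega^\omega$.

If $f\prec f'$, then $\log(\Pi^4f'/\Pi^4f)=\Sigma^4\log(f'/f)\succ x^4$. So the growth classes of the products $(\Pi^4f)\cdot h$, with $\log f\preceq x^k$ and $\log h\preceq x^4$, are ordered lexicographically by the classes of $f$ and $h$. Hence $\beta_{k+4}\ge\omega^\omega\cdot\beta_k$, and $\beta\ge\omega^{\omega^2}$.

\smallskip
Finally, Lemmas~\ref{lem:sums} and~\ref{lem:fam} give $\omega^\beta\le\ot\cS\le(\omega^\omega)^\beta$. The two ends agree, because $\omega\cdot\omega^{\omega^2}=\omega^{\omega^2}$.
\end{proof}

\section{The Order Type with Exponentiation}

In this section, $\cC$ is either $\cE$ or $\cT$, and atoms are atoms of $\cC$. Clauses about $\Sigma$ and $\Pi$ are to be ignored for $\cE$. We put $\eps=\eps_0$ for $\cE$ and $\eps=\eps_1$ for $\cT$. The plan is to bound the order type of $\cC$ inside every window of a given relative width, wherever the window lies, and then to widen the windows by one exponential at a time.

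\subsection{Bands and Cells}

For a convex subring $O\supseteq\R$ of $K$, let $O^+=\{y:|y|\le e^b\text{ for some }b\in O\}$. This is again a convex subring. We use the rings $O_0$ and $O_{m+1}=O_m^+$, where $O_0$ consists of
\begin{itemize}
\item the germs bounded by a power of $\log x$, if $\cC=\cE$;
\item the germs bounded by a power of $x$, if $\cC=\cT$.
\end{itemize}
Every member of $\cC$ lies in some $O_m$. Below, $O$ is one of these rings, $\fm$ is its maximal ideal, $L\subseteq O$ is the group of logarithms of its positive units, and $A=\cC\cap O$. The elements of $\fm$ are infinitesimal. For $\cC=\cT$, we have $x\in O$, and $y\in O$ if and only if $\sigma y\in O$.

\begin{Def}
Let $0<\eta\in O$. An \emph{$\eta$-cell} is a set $\{y>0:\log y\in c+(\eta O\cap L)\}$ with $c\in K$. Two of its elements are \emph{identified} if $\log(y/y')\in\eta\fm$. A \emph{wide cell} is a set $\{y>0:\log y\in c+O\}$, with two elements identified if $\log(y/y')\in\fm$.

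The \emph{type} of $X\subseteq\cC$ in a cell or wide cell is the order type of its intersection with that set, after identification. We call $X$ \emph{$\delta$-small} if its type in every $\eta$-cell, for every $\eta$, is less than $\delta$.
\end{Def}

If $\eta$ is a unit, the cell is a coset of the group of positive units, and we call it a \emph{band}. If $\eta\in\fm$, we call the cell \emph{thin}. A thin cell has the form $a+uO$ with $u=\eta a$, its identification is congruence modulo $u\fm$, and it lies in one growth class. The wide cells of $O$ are the bands of $O^+$. The lowest band that meets $\cC$ does so in $A$.

\begin{Lem}\label{lem:elast}
For each closed-form operation $\Phi$, there are definable functions $e_1,e_2$ with the following property. For integers $2\le a\le a'$ and $2\le b\le b'$, put $d=\log(\Phi(a',b')/\Phi(a,b))$, $e_i=e_i(a,b)$ and $e_i'=e_i(a',b')$. Then $\frac12\le e_i\le e_i'\le e_i+3d$, and
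\[
e_1\log\frac{a'}a+e_2\log\frac{b'}b\ \le\ d\ \le\ e_1'\log\frac{a'}a+e_2'\log\frac{b'}b .
\]
For the factorial, the second argument and $e_2$ are omitted.
\end{Lem}
\begin{proof}
Let $\varphi=\log\Phi$. Write subscripts for derivatives with respect to $\log a$ and $\log b$, and put $e_i=\varphi_i$. It suffices to check that $\varphi_i\ge\frac12$ and $0\le\varphi_{ij}\le3\varphi_j$ along lines on which the $j$-th variable moves and the other is a fixed integer.

For products this is trivial. For powers, $\varphi_1=\varphi_{12}=b$, $\varphi_{11}=0$ and $\varphi_2=\varphi_{22}=b\log a$. Let $\psi=\Gamma'/\Gamma$, so that $0<\psi'(t+1)\le1/t$. For the factorial, $\varphi_1=a\psi(a+1)\ge a/2$ and $\varphi_{11}=\varphi_1+a^2\psi'(a+1)$. For the binomial coefficient, with $b$ an integer,
\[
\varphi_1=\sum_{k=1}^b\frac a{a+k}\ge\frac{ab}{a+b},\qquad
\varphi_{11}=\sum_{k=1}^b\frac{ak}{(a+k)^2}\le\varphi_1,\qquad
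\varphi_{12}=ab\,\psi'(a+b+1)\le\varphi_1 .
\]
The other direction is symmetric.
\end{proof}

\begin{Lem}\label{lem:ops}
Let $\delta>\omega$ be principal, and let $X\subseteq\cC\setminus\{1\}$ be $\delta$-small. Then the set $X'$ of all $\Phi(f,g)$ and $\Pi f$ with $f,g\in X$ is $\delta$-small. If $X$ also has type less than $\delta$ in every wide cell, then so does $X'$.
\end{Lem}
\begin{proof}
Fix $\Phi$ and a cell or wide cell, given by $\log y\in c+V$ with identification modulo $\eta\fm$. Here $V\subseteq O$, and $\eta=1$ for a wide cell. The pairs of germs $(f,g)$ from $X$ that $\Phi$ maps into it have finitely many minimal elements in the product order. By (F1), it suffices to treat the pairs above one minimal pair $(f_0,g_0)$.

Put $e_i=e_i(f_0,g_0)\in K$. By Lemma~\ref{lem:elast}, we have $\log(f/f_0)\in V/e_1$ and $\log(g/g_0)\in V/e_2$, and also $e_i(f,g)\in e_iO$. Thus $f$ ranges over an $(\eta/e_1)$-cell and $g$ over an $(\eta/e_2)$-cell. The one exception is that an argument ranges over a wide cell when $V=O$ and the corresponding $e_i$ lies in $O$.

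We claim that $\Phi$ is monotone after identification. Let $(f,g)$ and $(f',g')$ be two of our pairs, with $f\le f'$ and $g\le g'$ up to identification. Put
\[
f''=\max(f,f'),\quad g''=\max(g,g'),\quad \theta_1=\log(f''/f'),\quad \theta_2=\log(g''/g'),
\]
so that $\theta_i\in(\eta/e_i)\fm$. By Lemma~\ref{lem:elast}, the germ $d=\log(\Phi(f'',g'')/\Phi(f',g'))$ satisfies $0\le d\le\sum_i(e_i(f',g')+3d)\theta_i$. The $\theta_i$ are infinitesimal, so $d\in\eta\fm$. Since $\Phi(f,g)\le\Phi(f'',g'')$, the claim follows. Now (F1) gives the required bound.

Next, let $\Pi f$ range over one band or one wide cell. Then so does $f=\Pi f/\sigma\Pi f$. The elements of $\fm$ are $O(x^{-2})$, so the growth class of $\Pi f$ is a monotone function of $f$ modulo $1+\fm$. By Proposition~\ref{pro:basic}, the germs $\Pi f$ in one growth class have type at most $\omega$. So these germs have type less than $\delta$ even before identification.
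\end{proof}

\begin{Lem}\label{lem:atoms}
Let $B$ be a band above the lowest one. Let $Z$ consist of the members of $\cC\cap B$ that equal $x$, or have the form $\Phi(f,g)$ or $\Pi f$ with $f,g\neq1$ in lower bands. Every atom in $B$ is $\Sigma^nb$ with $n\ge0$ and $b\asymp\Sigma^nb$, where either $b\in Z$, or $b=ah$ with $a\in A$ nonconstant and $h$ an atom in $B$. Hence every member of $\cC\cap B$ is $\asymp az$ for some $a\in A$ and $z\in Z$.
\end{Lem}
\begin{proof}
For $\cC=\cT$, the members of $B$ are fast, so we can remove the leading operators $\Sigma$ without changing the growth class. If $b$ is a product and neither factor is in $O$, then both factors lie in lower bands. A power, factorial or binomial coefficient with arguments at least $2$ is $\succeq$ the square of each argument, so its arguments lie in lower bands. Finally, $\Pi f/f\ge\sigma f$, so $f$ and $\Pi f$ cannot both lie in $B$.
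\end{proof}

\subsection{Widening the Bands}

\begin{Pro}\label{pro:small}
Let $\gamma$ be an infinite power of $\omega$, and let $\delta=\omega^{\omega^\gamma}>\ot A$. If the growth classes of $\cC$ in each band have type less than $\gamma$, then $\cC$ is $\delta$-small. Moreover, $\cT$ is $\eps_0$-small for the ring $O_0$.
\end{Pro}
\begin{proof}
For the last assertion we take $\gamma=\delta=\eps_0$. In that case $A$ consists of polynomials, so $\ot A\le\omega^\omega$. We use induction on the bands that meet $\cC$. The lowest band is covered by $\ot A<\delta$. Let $B$ be a higher band, and let $Z$ be as in Lemma~\ref{lem:atoms}. By the induction hypothesis and Lemma~\ref{lem:ops}, $Z$ is $\delta$-small.

Let $\beta$ be the type of the growth classes of $\cC$ in $B$. Then $\beta<\gamma$. In the first assertion this is assumed. In the last assertion it follows from Lemma~\ref{lem:atoms} and (F1).

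\smallskip\noindent{\bf Step 1: the band itself.}
Fix $F\in B$ and work in $K/F\fm$, where the lower bands vanish. Choose a principal $\delta_0<\delta$ greater than $\omega$, $\ot A$, and the type of $Z$ in $B$. We apply the third part of Lemma~\ref{lem:sums} to the atoms in $B$. Multiplication by members of $A$ is monotone modulo $F\fm$, and so is $(n,b)\mapsto\Sigma^nb$, by~\eqref{eq:sum}. In Lemma~\ref{lem:atoms}, the atom $h$ lies in a smaller growth class than $b$. So (F1) verifies the hypothesis of Lemma~\ref{lem:sums}, and $\cC$ has type at most $\delta_0^{\omega^\beta}$ in $B$. This is less than $\delta$, because $\gamma$ is closed under addition.

\smallskip\noindent{\bf Step 2: atoms in thin cells.}
We use induction on the growth class within $B$. Let $a+uO$ be a thin cell in the current class. The atoms of $B$ in smaller classes form a $\delta$-small set, by Step~1 and the inner induction hypothesis. By Lemmas~\ref{lem:ops} and~\ref{lem:atoms}, the atoms in the cell have the form $\Sigma^nb$, where $b$ ranges over a $\delta$-small set $W$ of functions $\asymp a$. This finishes the step for $\cE$.

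For $\cT$, note that if $u\in\fm$, then the cell contains at most one integer-valued germ. So we may assume that $u=1$ or $u>O$. In both cases $\sigma(uO)\subseteq uO$.

Suppose first that only finitely many $n$ occur, and fix one of them. Then $b$ lies in the thin cell $\Delta^na+uO$. If $u>O$, then $\Sigma^n$ is monotone modulo $u\fm$ by~\eqref{eq:sum}, and we are done. If $u=1$, then identification is equality of integer-valued germs, and $b<b'$ implies $\Sigma^nb<\Sigma^nb'$. If $b$ and $b'$ have the same germ, then $\Sigma^nb-\Sigma^nb'$ is eventually an integer-valued polynomial of degree less than $n$. So the type is at most $\omega^n$ times that of $W$ in a thin cell, and is less than $\delta$.

Suppose now that infinitely many $n$ occur. By Proposition~\ref{pro:basic}, the cell contains $\Sigma^nb$ and $\Sigma^{n'}b'$ with $n<n'$ and $b\le b'$ pointwise. Their difference is at least $\sigma b$, so $\sigma a\in uO$. Since $u\in a\fm$, it follows that $\sigma(uO)\subseteq u\fm$. In particular, $\sigma^2a\in u\fm$. By~\eqref{eq:iter}, every $\Sigma^nb$ in the cell satisfies
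\[
\Sigma^nb=b+n\,\sigma b+O(x^{n+1}\sigma^2b)\equiv b+n\,\sigma b\pmod{u\fm}.
\]
Hence $b\in a+uO$, and $\sigma b\equiv\sigma a$ modulo $u\fm$. So $\Sigma^nb\equiv b+n\,\sigma a$. This is a monotone function of $n$ and of $b$ in a thin cell, and (F1) applies.

\smallskip\noindent{\bf Step 3: all members of thin cells.}
Write each member of $\cC\cap(a+uO)$ as a sum of atoms. By (F2) in $K/uO$, the atoms outside $uO$ follow one of finitely many patterns of cosets. Each of these cosets is a thin cell in $B$ or in a lower band. The sum of the remaining atoms is either $0$ modulo $u\fm$, or a member of $\cC$ in the band of $u$, which is lower than $B$. Step~2, the induction hypothesis and (F1) complete the proof.
\end{proof}

\begin{Pro}\label{pro:widen}
Suppose that $\cC$ is $\delta$-small for $O$, where $\delta<\eps$. Then there is $\beta<\eps$ such that the growth classes of $\cC$ in each band of $O^+$ have type less than $\beta$.
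\end{Pro}
\begin{proof}
Put $A^+=\cC\cap O^+$. The hypothesis gives $\ot A<\delta$. It also gives the following fact, since each growth class lies in one band of $O$.
\begin{itemize}
\item[$(*)$] If $\delta'>\delta$ is principal, and the growth classes of $X\subseteq\cC$ in a wide cell have type less than $\delta'$, then $X$ has type less than $\delta'$ in that wide cell.
\end{itemize}

\noindent{\bf Step 1: the growth classes of the germs $\log h$, $h\in A^+\setminus\{1\}$, have type less than $\eps$.}
We claim that $\log h\asymp w(\log h_0)$. Here $h_0\ne1$ belongs to $A$, or is $x$, or is a closed-form operation applied to members of $A$. The map $w$ is a composition of $\Sigma$ and multiplications by members of $A$.

The claim follows by induction on terms. For sums, products and $\Sigma$, the logarithm is $\asymp$ that of an argument, of $2$, or of $x$. For $\Pi f$ it is $\Sigma\log f$. If $f!\in A^+$, then $f\in A$. If $f^g\in A^+$ with $f\neq1$, then $g\in A$, and the logarithm is $g\log f$. If $C(f,g)\in A^+$ with $g\le f$, then $g\in A$, because $C(f,g)\ge2^g$. In this last case either $f\in A$, or $f\ge g^2$ and $\log C(f,g)\asymp g\log f$.

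The maps that make up $w$ are monotone on growth classes and never decrease them. So the class of $w(\log h_0)$ is monotone in $h_0$ and in the word $w$ under Higman's embedding. Now (F1) and (F3) give the bound.

\smallskip\noindent{\bf Step 2: the growth classes of $A^+$ have type less than $\eps$.}
Call $p\in A^+$ \emph{primitive} if $p=x$, or if $p$ is $\Phi(f,g)$ or $\Pi f$ with arguments different from $1$ whose logarithms are $\prec\log p$. There are two cases.
\begin{itemize}
\item If $\cC=\cE$ or $O=O_0$, let $U$ be the group of bounded germs, and let $P$ be the set of germs $\log p\notin U$ with $p$ primitive.
\item If $\cC=\cT$ and $O\ne O_0$, let $U=O_0$, and let $P$ be the set of germs $\Sigma^j\log p=\log\Pi^jp\notin U$ with $j\ge0$ and $p$ primitive.
\end{itemize}
We prove the whole proposition in the first case before turning to the second. In either case we then have a $\beta_1<\eps$ bounding the type of the growth classes of those $f\in\cC$ with $\log f$ in one coset of $U$. In the first case take $\beta_1=1$. In the second case these cosets are the bands of $O_1$, and we use the first case together with the last assertion of Proposition~\ref{pro:small}.

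Modulo $U$, we have $\log A^+=\langle P\rangle$, by induction on terms. Indeed, a sum is $\asymp$ one of its summands, $\Sigma f$ is $\asymp f$ or $\asymp xf$, and $f^c\asymp C(f,c)$ is a product of copies of $f$ when $c$ is constant. All other nonconstant powers, factorials and binomial coefficients are primitive. In the first case $\Pi f$ is primitive too, since $\Sigma\log f\asymp x\log f$. In the second case, $\Sigma$ maps $U$ into $U$ and $P$ into $P$.

We apply the third part of Lemma~\ref{lem:sums} in $K/U$. Let $\delta'$ be principal and greater than $\delta$, $\beta_1$ and $\omega$, and suppose that $\ot X_\xi<\delta'$. Let $X$ be the set of $f\in A^+\setminus\{1\}$ whose logarithm lies in $X_\xi$ modulo $U$. The growth classes of $X$ have type at most $\beta_1\cdot\ot X_\xi<\delta'$. The primitive functions other than $x$ that contribute to $P_\xi$ have their arguments in $X$, and they all lie in the wide cell of $1$. By $(*)$ and Lemma~\ref{lem:ops}, their growth classes have type less than $\delta'$. Modulo $U$, the elements of $P_\xi$ are monotone in these classes and in $j$. So $\ot P_\xi<\delta'$.

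Lemma~\ref{lem:sums} and Step~1 now show that $\langle P\rangle$ has type less than $\eps$ modulo $U$. Multiplying by $\beta_1$ proves Step~2.

\smallskip\noindent{\bf Step 3: the higher bands of $O^+$.}
Choose a principal $\beta<\eps$ greater than $\delta$, $\omega$, and the type found in Step~2. We show by induction on the bands $B$ of $O^+$ that this $\beta$ works. By the induction hypothesis and $(*)$, the members of $\cC$ in lower bands of $O^+$ have type less than $\beta$ in every wide cell of $O$. Let $Z$ be given by Lemma~\ref{lem:atoms} for $O^+$ and $B$. By Lemma~\ref{lem:ops}, the growth classes of $Z$ have type less than $\beta$. Every growth class of $\cC$ in $B$ is that of some $az$ with $a\in A^+$ and $z\in Z$, so (F1) finishes the proof.
\end{proof}

\begin{Pro}\label{pro:upper}
If $\cC$ is $\delta$-small for $O_0$ for some $\delta<\eps$, then $\ot\cC\le\eps$.
\end{Pro}
\begin{proof}
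We show by induction that the hypothesis holds for every $O_m$. Let $m\ge1$, $O=O_m$ and $A=\cC\cap O$. By Proposition~\ref{pro:widen}, there is a bound $\beta<\eps$ for the growth classes in each band of $O$.

To see that $\ot A<\eps$, apply the third part of Lemma~\ref{lem:sums} to the atoms in $A$. For $\cE$, each atom other than $1$ and $x$ is $\Phi(f,g)$ with $f,g$ in smaller growth classes, so (F1) verifies the hypothesis.

For $\cT$, take the principal ordinal of the lemma to be greater than $\eps_0$. The polynomials have type at most $\omega^\omega$. Every other atom is $\Sigma^nb$ with $b$ in the same growth class. Here either $b=\Phi(f,g)$ with $f,g$ in smaller classes, or $b=\Pi f$, and the latter germs have type at most $\omega$. Modulo $O_0$, the germ $\Sigma^nb$ is monotone in $n$ and in the germ of $b$. Each coset of $O_0$ contains a subset of $\cT$ of type less than $\eps_0$, by Proposition~\ref{pro:small}. So the hypothesis holds here as well.

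Thus $\ot A<\eps$. Proposition~\ref{pro:small}, with a sufficiently large $\gamma<\eps$, completes the induction. The sets $\cC\cap O_m$ are initial segments that exhaust $\cC$, so $\ot\cC\le\eps$.
\end{proof}

\subsection{The Two Classes with Exponentiation}

For $\cE$, it remains to start the induction. We use the valuation inequality~\cite{Dr}. For $\R_{\mathcal G}$ it says the following. Let $\R\subseteq F\subseteq K$ be closed under the functions definable in $\R_{\mathcal G}$, and let $y>0$ lie in a growth class that does not meet $F$. Then every nonzero element of the definable closure $F\langle y\rangle$ is $\asymp by^r$ for some $b\in F$ and $r\in\mathbb Q$.

\begin{Lem}\label{lem:nolog}
If $f,g\in\cE$ and $\log(f/g)\prec\log x$, then $f\asymp g$.
\end{Lem}
\begin{proof}
For $F$ as above with $x\in F$, let $I_F$ be the ring of rational multiples of integer-valued germs in $F$, and put $\Lambda_F=F+I_F\log x$. Call $F$ \emph{good} if no $z\in F$ satisfies $1\prec z\preceq\log x$, and if $\log z\in\Lambda_F$ for all positive $z\in F$. The valuation inequality shows that $\R\langle x\rangle$ is good.

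Let $F$ be good, and let $\lambda=a+q\log x\in\Lambda_F$ satisfy $\lambda\prec\log x$. If $q\ne0$, then $q\succeq1$, and so $a/q\asymp\log x$, which is impossible. Therefore
\begin{equation}\label{eq:good}
\text{every $\lambda\in\Lambda_F$ with $\lambda\prec\log x$ is a bounded element of $F$.}
\end{equation}

Now let $\lambda\in\Lambda_F$ be arbitrary, and put $y=e^\lambda$. We claim that $F\langle y\rangle$ is good. If $y\asymp b$ for some positive $b\in F$, then $\lambda-\log b$ is a bounded element of $F$ by~\eqref{eq:good}, so $y\in F$. Otherwise, every positive $z\in F\langle y\rangle$ is $\asymp by^r$ with $b>0$. Then $\log z$ is $\log b+r\lambda\in\Lambda_F$ plus a bounded element of $F\langle y\rangle$. If $1\prec z\preceq\log x$, then $\log b+r\lambda$ contradicts~\eqref{eq:good}. This proves the claim.

If $f,g\in F$ are positive and integer-valued, then $\log(f^g)=g\log f$ lies in $\Lambda_F$. So does $\log f!$, because it differs from $(f+\frac12)\log f$ by an element of $F$, by Stirling's formula. Binomial coefficients are quotients of factorials. Hence any two members of $\cE$ lie in a common good field, and~\eqref{eq:good} applies to the logarithm of their quotient.
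\end{proof}

\begin{Thm}\label{thm:E}
The class $\cE$ has order type $\eps_0$. More precisely, the one-variable term functions of any subsignature of $\{+,\cdot,\uparrow,C,!,\exp_2,1\}$ have order type at most $\eps_0$. Equality holds whenever the signature contains $+$ and at least one of $\uparrow$, $C$, $!$, $\exp_2$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:nolog}, each band of $O_0$ contains at most one growth class of $\cE$. The set $\cE\cap O_0$ consists of the constants. So Propositions~\ref{pro:small} and~\ref{pro:upper} give $\ot\cE\le\eps_0$.

The lower bound is the argument of Skolem. Let the signature contain $+$ and one of the listed operations, and let $E(g)$ be $x^g$, $C(g,g)$, $g!$ or $2^g$ accordingly. If $g<g'$ are nonconstant, then $E(g')\ge2E(g)$. Hence $E(g')-E(g)$ is unbounded, and $E(E(g))\prec E(E(g'))$. If $\theta$ is the order type of the nonconstant term functions, the first part of Lemma~\ref{lem:sums} gives $\theta\ge\omega^\theta$. So $\theta$ is an epsilon number.
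\end{proof}

The remaining signatures that contain $+$ generate only polynomials. Their order types are $\omega$ for $\{+\}$, $\omega^2$ for $\{+,1\}$, and $\omega^\omega$ when multiplication is present.

\begin{Thm}\label{thm:T}
The class $\cT$ is well ordered by eventual domination, and its order type is $\eps_0$ or $\eps_1$. The same holds for the closure of\/ $\mathrm{Sk}$ under $\Sigma$, $\Pi$ and the operations of\/ $\mathrm{Sk}$.
\end{Thm}
\begin{proof}
Propositions~\ref{pro:field} and~\ref{pro:basic} give the well-ordering. By Proposition~\ref{pro:small}, $\cT$ is $\eps_0$-small for $O_0$. So $\ot\cT\le\eps_1$ by Proposition~\ref{pro:upper}. The lower-bound argument in Theorem~\ref{thm:E} shows that the order type of either class is an epsilon number.
\end{proof}

\section{Concluding Remarks}

Bounded sums and products preserve the well-ordering in Skolem's problem. Without exponentiation they produce the ordinal $\omega^{\omega^{\omega^2}}$. With exponentiation they raise the order type by at most one epsilon number, while factorials and binomial coefficients do not raise it at all. Two questions remain.
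\begin{itemize}
\item Is the order type of $\cT$ equal to $\eps_0$ or to $\eps_1$? Our proof of Lemma~\ref{lem:nolog} uses the fact that powers of $x$ occur with rational multiples of integer-valued exponents. Example~\ref{exm:wallis} leads to the exponent $\pi$, so that proof does not extend to $\cT$.
\item Is eventual domination decidable for $\cS$? Our arguments compare limits of ratios, such as values of convergent infinite products, and give no procedure for deciding whether two such limits are equal.
\end{itemize}

\end{document}
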